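# A short proof that building minimal networks from softwired clusters is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelk and Scornavacca proved that a phylogenetic network of level at most $k$, or with at most $k$ reticulations, representing a given set of softwired clusters on $n$ taxa can be found in time $f(k)\,n^{O(1)}$. We give a short, self-contained proof of both statements. The algorithm sorts the taxa by the number of clusters containing them and pushes them, in that order, onto at most $5k$ stacks. A single greedy rule handles all but a bounded number of the pushes, and the rest are guessed.

## 1. The result

**Theorem.** Let $\mathcal C$ be a set of clusters on $n$ taxa and let $k\ge 0$. Each of the following questions can be answered in time $f(k)\,n^{O(1)}$.

- **(R)** Is $\mathcal C$ represented by a network with reticulation number at most $k$?
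- **(L)** Is $\mathcal C$ represented by a network of level at most $k$?

If the answer is yes, a binary network with the required property is constructed. One can take $f(k)=2^{O(k^2)}$.

**Previous work.** Kelk, Scornavacca and van Iersel [2] solved (L) in time $n^{f(k)}$. Kelk and Scornavacca [1] proved the theorem with an unspecified $f$, and theirs is the only earlier proof I know. Piovesan and Kelk [3] gave a simpler algorithm for (R), with running time $6^k k!\,n^{O(1)}$, when the clusters come from two trees. The kernels in [4] for displaying nonbinary trees need a bound on the number of trees or on their degrees. Neither bound holds when each cluster is encoded as a tree.

**What is new.** The proof in [1] classifies the sides of a network as empty, short or long, chooses an extremal classification, and fills the long sides one at a time. It uses a case analysis with more than fifty lines of pseudocode, dummy taxa, and a separate argument to find the first taxon of each side. Here all of that is replaced by one definition ("$x$ follows $A$") and two short lemmas (Lemmas 3 and 4). The argument is needed only once, because (L) reduces directly to (R).

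Sections 2–4 prove fixed-parameter tractability. Section 5 is needed only for the explicit bound $2^{O(k^2)}$.

**Borrowed ideas.** The frames below are a variant of the generators of [6] and [1], with the size bound of [7]. Comparing taxa through the clusters that contain them comes from [2], and splitting along compatible sets comes from [5]. Moving a taxon within a hypothetical solution is already used in [1]. Everything we need is proved here.

## 2. Definitions

Let $X$ be a set of $n\ge2$ *taxa*. A *network* on $X$ is a finite acyclic directed multigraph with a unique source, the *root*, in which the taxa are distinct sinks. Its *reticulation number* is
$$r=|E|-|V|+1=\sum_{v\ne \text{root}}(\operatorname{indeg}v-1).$$
Its *level* is the largest value of $|E|-|V|+1$ over its blocks (biconnected components). The sum of these values over all blocks is $r$.

A *switching* is a spanning tree obtained by keeping one incoming edge at every non-root vertex. There are at most $2^r$ switchings. A *cluster* is a nonempty proper subset of $X$. A network *represents* a cluster $C$ if, in some switching, $C$ is the set of taxa descending from some vertex. Every vertex counts as its own descendant. A network represents $\mathcal C$ if it represents every member of $\mathcal C$.

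Singletons are always represented, so **we assume that every member of $\mathcal C$ has at least two elements.**

A network is *binary* if it has no parallel edges and its (indegree, outdegree) pairs are $(0,2)$ at the root, $(1,0)$ at the taxa, and $(1,2)$ or $(2,1)$ elsewhere.

Unlike [1], we allow general networks to have parallel edges, unlabelled sinks and $(1,1)$-vertices. This does not affect the theorem: our algorithm either returns a binary network or shows that there is no solution even in the wider class.

**Lemma 1.** A network representing $\mathcal C$ can be turned into a binary one in polynomial time without increasing its reticulation number.

*Proof.* Repeatedly delete unlabelled sinks. Expand each vertex of indegree at least 2 into a binary in-tree followed by an edge, and then each vertex of outdegree at least 3 into a binary out-tree. Every old switching extends to the expanded network. Finally, as long as possible, suppress a $(1,1)$-vertex, delete a root of outdegree 1, or delete one of two parallel edges. No step loses a cluster or increases $|E|-|V|$. ∎

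From now on, "cluster" means a member of $\mathcal C$. A cluster *cuts* a set if it contains some but not all of its elements. Two taxa are *twins* if they belong to exactly the same clusters.

## 3. Problem (R) without twins

Throughout this section, assume that there are no twins.

### Networks as stacks

A *frame* is a network $G$ with no taxa, at most $5k$ edges and reticulation number at most $k$. All frames can be listed in time $2^{O(k\log k)}$.

A *layout* $S$ distributes $X$ into ordered, possibly empty *stacks* $S_e$, one for each edge $e$ of $G$. Stacks are read from bottom to top, so a *prefix* is a bottom segment, possibly empty. For a set $D$ of edges, write $S_D=\bigcup_{g\in D}S_g$.

The network $G[S]$ is obtained by subdividing each edge $e$ with $|S_e|$ vertices and attaching the taxa of $S_e$ to them as leaves, in order, with the bottom taxon nearest the head of $e$. It has the same reticulation number as $G$.

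**Lemma 2.** If the answer to (R) is yes, then some $G[S]$ represents $\mathcal C$.

*Proof.* Take a binary solution with reticulation number $r\le k$. No two taxa have the same parent, since they would be twins. Give the root a new parent. Whenever a taxon has a parent of indegree 2, subdivide the edge between them and attach an unlabelled sink to the new vertex. Now every taxon has its own parent, of type $(1,2)$. So the network is $G[S]$, where $G$ is obtained by deleting the taxa and suppressing their parents.

The graph $G$ has a root of outdegree 1, $r$ vertices of type $(2,1)$, $a\le r$ of type $(1,0)$ and, say, $b$ of type $(1,2)$. Counting edges by tails and by heads gives $|E|=1+r+2b=2r+a+b$. Hence $|E|=3r+2a-1<5k$. ∎

Fix a frame $G$. For an edge $e$ and a switching $T$ of $G$, define a set of edges $D(e,T)$ as follows. If $e\in T$, it consists of the edges of $G$ whose tails descend in $T$ from the head of $e$. If $e\notin T$, it is empty. Let $\mathcal D_e$ be the family of all the sets $D(e,T)$. Then $|\mathcal D_e|\le 2^k$, and no member of $\mathcal D_e$ contains $e$.

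Switchings of $G[S]$ correspond to switchings of $G$: dropping $e$ corresponds to dropping the last edge of its subdivision. In the switching corresponding to $T$, the taxa below a subdivision vertex of $e$ are the corresponding prefix of $S_e$ together with $S_{D(e,T)}$. If $e\in T$, the taxa below the head of $e$ form the set $S_{D(e,T)}$. Therefore $G[S]$ represents $\mathcal C$ if and only if every cluster has the form
$$I\cup S_D,\qquad\text{where, for some edge } e,\ \ I \text{ is a prefix of } S_e \text{ and } D\in\mathcal D_e. \tag{$*$}$$

Call such a layout *valid*. Validity can be tested in time $2^k(n+|\mathcal C|+k)^{O(1)}$. A valid layout has two immediate properties.

**(a)** A cluster that cuts $S_e$ has the form $(*)$ with that same edge $e$.

**(b)** If $x$ lies below $y$ in a stack, then every cluster containing $y$ contains $x$. Since they are not twins, $x$ belongs to strictly more clusters than $y$.

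### The greedy rule

**Definition.** Let $A$ be a nonempty stack with top taxon $t$. A taxon $x\notin A$ *follows* $A$ if every cluster that cuts $\{t,x\}$ equals $A\cup C'$ for some cluster $C'$ that cuts $A$.

This condition depends only on $A$, $x$ and $\mathcal C$, and it can be tested in polynomial time. The next two lemmas show that pushing such an $x$ onto $A$ is safe, and that almost every push is of this kind.

**Lemma 3.** Let $S$ be valid, let $A$ be a prefix of $S_e$, and suppose that $x$ follows $A$. Then moving $x$ to the position directly above $A$ gives a valid layout.

*Proof.* Let $t$ be the top of $A$ and let $C$ be a cluster.

Suppose $C$ contains both or neither of $t$ and $x$. After the move, $x$ sits directly above $t$. So the expression $(*)$ for $C$ survives with the same edge and the same $D$: put $x$ in the prefix exactly when $t$ is in it.

Otherwise $C=A\cup C'$ for a cluster $C'$ that cuts $A$. In particular $t\in C$, so $x\notin C$. By (a), $C'=I\cup S_D$ with $I\subset A$ and $D\in\mathcal D_e$. Hence $C=A\cup S_D$. Since $x\notin C$, the move changes neither the prefix $A$ nor the stacks of $D$. ∎

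**Lemma 4.** In each stack of a valid layout, at most $2^k+1$ taxa fail to follow the part of the stack beneath them.

*Proof.* Let $S_e=(y_1,\dots,y_m)$ and $A_j=(y_1,\dots,y_j)$. Suppose that $j\ge1$ and $y_{j+1}$ does not follow $A_j$. Choose a cluster $C_j$ witnessing this. It cuts $\{y_j,y_{j+1}\}$, so by (a),
$$C_j=A_j\cup S_{D_j}\quad\text{for some } D_j\in\mathcal D_e .$$
If $D_i=D_j$ for two such indices $i<j$, then $C_j=A_j\cup C_i$ and $C_i$ cuts $A_j$. This contradicts the choice of $C_j$. So there are at most $|\mathcal D_e|\le 2^k$ such indices. The bottom taxon $y_1$ accounts for the extra one. ∎

### The algorithm

Put $\ell=5k(2^k+1)$. For every frame $G$ and every word $w$ of length $\ell$ over the alphabet $E(G)$, run the following procedure.

> Start with empty stacks. Process the taxa in non-increasing order of the number of clusters containing them.
>
> 1. If the current taxon follows some stack, push it onto the first such stack.
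> 2. Otherwise, push it onto the stack named by the next unread letter of $w$. If no letter is left, abandon the run.

If some run ends in a valid layout $S$, return $G[S]$, made binary by Lemma 1. Otherwise answer no.

**Proposition 5.** If there are no twins, this algorithm solves (R) in time $f(k)(n+|\mathcal C|)^{O(1)}$.

*Proof.* The number of runs depends only on $k$, and any network returned is a solution. Conversely, suppose there is a solution. By Lemma 2, some frame $G$ has a valid layout. We choose the letters of $w$ as they are requested, maintaining this invariant:

*The current stacks are prefixes of the corresponding stacks of some valid layout $S$.*

Step 1 preserves the invariant by Lemma 3, since moving an unprocessed taxon does not disturb the current prefixes.

In step 2, let $S_e$ be the stack of $S$ containing the current taxon $x$. By (b), all taxa below $x$ in $S_e$ have already been processed. So $x$ lies directly above the current prefix of $S_e$, and the letter $e$ preserves the invariant.

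The run therefore ends in a valid layout. Each letter was used for a taxon that does not follow the part of its final stack beneath it. By Lemma 4, applied to the final layout, at most $\ell$ letters were used. After padding to length $\ell$, this is one of the words tried. ∎

## 4. The general case

Two sets *overlap* if they intersect and neither contains the other. A *module* is a set $M\subset X$ with $2\le|M|<n$ that overlaps no cluster. For $n\ge3$, the modules of size 2 are exactly the pairs of twins.

A module can be found in polynomial time if one exists. Start from a pair of taxa and repeatedly add any cluster that overlaps the current set. This process stays inside every module containing the pair. So there is a module if and only if, for some pair, the process stops before reaching $X$, and the set where it stops is then a module.

**Lemma 6.** If there is no module, then (L) and (R) have the same answer.

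*Proof.* A solution to (R) is a solution to (L). Conversely, let $N$ be a solution to (L) with the fewest edges, and suppose its reticulation number exceeds $k$. Then two blocks contain undirected cycles, and some cut vertex $v$ separates them. Thus $N-v$ has a component $K$, not containing the root, such that $K\cup\{v\}$ spans an undirected cycle.

Every path from the root into $K$ passes through $v$. So in any switching, the descendants of a vertex of $K$ lie in $K$, while the descendants of any other vertex include all or none of $K$. Hence $X\cap K$ overlaps no cluster. As there is no module, either $X\subseteq K$ or $|X\cap K|\le1$.

In the first case, keep only $K\cup\{v\}$. In the second, delete $K$ and attach its taxon, if it has one, directly to $v$. Either way we obtain a solution to (L) with fewer edges, a contradiction. ∎

For $Y\subseteq X$, let $\mathcal C_Y=\{C\cap Y: C\in\mathcal C,\ 2\le|C\cap Y|<|Y|\}$.

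**Lemma 7.** Let $M$ be a module, let $x\in M$, and put $Y=(X\setminus M)\cup\{x\}$. Then (L) has a solution for $\mathcal C$ if and only if it has solutions for both $\mathcal C_M$ and $\mathcal C_Y$. If $|M|=2$, the same holds for (R).

*Proof.* A network representing $\mathcal C$ gives networks representing $\mathcal C_M$ and $\mathcal C_Y$: regard the other taxa as unlabelled sinks.

Conversely, take solutions $N_M$ and $N_Y$ and identify the root of $N_M$ with the sink $x$ of $N_Y$. Clusters strictly inside $M$ are represented in $N_M$, and $M$ itself is represented at the identified vertex. Every other cluster $C$ contains $M$ or is disjoint from it, so it is represented at the vertex that represented $C\cap Y$. The level of the result is the larger of the two levels.

If $|M|=2$, take $N_M$ to be the two-leaf tree. Then the reticulation number of the result is that of $N_Y$. ∎

**Proof of fixed-parameter tractability.** Use the following recursion.

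- If $n=2$, return the two-leaf tree.
- If there is a module (of size 2, in the case of (R)), solve the two instances of Lemma 7 and join their solutions. Joining binary networks gives a binary network.
- Otherwise there are no twins, and we apply Proposition 5. For (L), this is correct by Lemma 6.

Since $(|M|-1)+(|Y|-1)=n-1$, there are fewer than $2n$ calls. The total time is $f(k)(n+|\mathcal C|)^{O(1)}$.

To remove the dependence on $|\mathcal C|$, observe that every yes-instance satisfies
$$|\mathcal C|+1\le 2^k(n-1).$$
At a terminal call this holds because the solution has at most $2^k$ switchings, and each is a tree contributing at most $n-2$ non-singleton clusters. The inequality passes up the recursion because $|\mathcal C|+1\le(|\mathcal C_M|+1)+(|\mathcal C_Y|+1)$. So we may reject larger inputs at the start, and the running time becomes $f(k)\,n^{O(1)}$. ∎

**Remark.** Trying $k=0,1,2,\dots$ finds the minimum level or reticulation number. One may also ask for a value of *exactly* $k$. In a binary solution, take the source of a block attaining the level, or the root if the solution is a tree. Subdivide its two outgoing edges and join the new vertices by an edge. This loses no cluster and raises both parameters by one.

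## 5. The bound $f(k)=2^{O(k^2)}$

Apart from the number of words $w$, every factor depending on $k$ above is $2^{O(k\log k)}$. We reduce the number of words by adding a default letter $\diamond$.

Sort the edges of $G$ by a topological order of their tails. Then $e$ precedes every edge in every member of $\mathcal D_e$. When $x$ is being processed, call a current stack *eligible* if it is nonempty and its top belongs to every cluster containing $x$. The letter $\diamond$ names the first eligible stack. If there is none, the run is abandoned.

Consider the successful run in the proof of Proposition 5, with final layout $S$. Suppose $x$ is neither the bottom nor the top of its stack $S_e$. By (b), stack $e$ is eligible when $x$ is processed. Also by (b), some cluster $C$ contains $x$ but not the taxon above it. By (a), $C\subseteq S_e\cup S_D$ for some $D\in\mathcal D_e$. The top of every eligible stack lies in $C$, so every other eligible stack belongs to $D$ and comes after $e$. Hence $\diamond$ names $e$.

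We may therefore replace every letter of the successful word by $\diamond$, except those used for the at most $10k$ bottom and top taxa. It suffices to try the words of length $\ell$ with at most $10k$ letters other than $\diamond$. There are at most
$$(5k\ell+1)^{10k}=2^{O(k^2)}$$
such words. This completes the proof of the theorem. ∎
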